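\documentclass[centertags,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fc}{\mathscr F}
\newcommand{\Lc}{\mathscr L}
\newcommand{\Ic}{\mathscr I}
\newcommand{\Hc}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lof}{\log^\star}
\newcommand{\dbar}{\overline\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Integrability of the holonomy cocycle]{A short proof of the integrability of the holonomy cocycle in dimension $2$}
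\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Brody hyperbolic foliation with hyperbolic singularities on a projective surface, and a directed harmonic current with no mass on invariant curves. V.-A.~Nguy\^en's integrability theorem states that the holonomy cocycle is integrable for the Brownian motion of the leafwise Poincar\'e metric. We give a short proof, which is valid on every compact K\"ahler surface. Two explicit convex functions reduce the theorem to a bound for the mass of the current near the separatrices. This bound follows from a counting argument when the separatrix is transcendental, and from the Hodge index theorem when it is algebraic.
\end{abstract}

\maketitle

\noindent{\bf Classification AMS 2020:} Primary: 37F75; Secondary: 32U40, 37A30.

\tableofcontents

\section{Introduction}\label{S:intro}

\subsection{Setting and main results}

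The Lyapunov exponent of a foliation measures how fast nearby leaves approach each other along a Brownian path. To define it by the ergodic theorem, one must know that the logarithm of the holonomy derivative is integrable. This is not automatic in the presence of singularities. A path of Poincar\'e length $1$ at distance $s$ from a singular point can wind about $|\log s|$ times around a separatrix.

The question is answered for projective surfaces by the main theorem of Nguy\^en \cite[Theorem 1.1]{N1}. We prove it here for K\"ahler surfaces, with all the other hypotheses unchanged. The definitions are recalled in Section \ref{S:background}.

\begin{theorem}\label{T:main}
Let $X$ be a compact K\"ahler surface, endowed with an arbitrary Hermitian metric $g_X$. Let $\Fc=(X,\Lc,E)$ be a Brody hyperbolic holomorphic foliation whose singularities are all hyperbolic, and let $\Hc$ be its holonomy cocycle. Let $T$ be a harmonic current directed by $\Fc$, with no mass on any invariant analytic curve. Denote by $\bar\mu$ the Wiener measure on the sample-path space $\Omega$ with initial distribution $\mu:=T\wedge g_P$. Then
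$$
\Ic(\omega):=\sup_{t\in[0,1]}|\log\Hc(\omega,t)|,\qquad\omega\in\Omega,
$$
is $\bar\mu$-integrable.
\end{theorem}

The existence of the Lyapunov exponent follows, see \cite[Corollaries 1.2 and 1.3]{N1}. As in that article, the substance lies in the following {\it integrability condition}, which is \cite[Theorem 1.4]{N1} when $X$ is projective.

\begin{theorem}\label{T:log}
Under the hypotheses of Theorem \ref{T:main},
$$
\int_X\big(1+|\log\dist(x,E)|\big)\,(T\wedge g_P)(x)<\infty.
$$
\end{theorem}

The local estimates of Dinh, Nguy\^en and Sibony \cite{DNS1} give this with the weight raised to any power less than $1$. For the power $1$, the only earlier argument we know is the one in Sections 5--14 of \cite{N1}. It approximates a separatrix by algebraic curves of high degree, locates their intersections with the leaves, and compares the resulting masses by means of Poisson kernels. The later works \cite{N2,DDK}, on the sign of the exponent and on the dimension of $T$, quote the result from there. Our proof uses no approximating curves, no Poisson kernels, and none of the estimates of \cite{N1}.

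\subsection{Outline of the proofs}

Theorem \ref{T:main} is deduced from Theorem \ref{T:log} as in \cite{N1}. We shorten this step by writing $\log\Hc$ as the integral of a leafwise $1$-form, as in \cite{Candel,DDK}.

For Theorem \ref{T:log}, call a leaf {\it tame} if $\log|\log|y||$ is locally integrable with respect to $T$, where $y=0$ is a local equation of one of its plaques. The proof consists of four observations.

$(i)$ It is enough to show that all separatrices are tame. This comes from testing the equation $dd^cT=0$ on a convex function of $(\log|z|,\log|w|)$ near each singular point.

$(ii)$ The current $T$ satisfies $|\langle T,d\beta\rangle|^2\le\{T\}^2\,\|d\beta\|^2_{L^2}$ for every smooth real $1$-form $\beta$. Hence its transverse measures are invariant under holonomy, up to an error controlled by the Dirichlet norm of the test function.

$(iii)$ A small transverse disc centered on a transcendental separatrix has many disjoint images under holonomy. Points have zero capacity, so by $(ii)$ these images have almost the same mass. That mass is therefore small, and the separatrix is tame.

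$(iv)$ The algebraic separatrices are orthogonal to the class $\{T\}$. Unless $T$ is closed, which is an easy case, they support a divisor with negative normal bundle. One integration by parts then shows that they are tame.

\smallskip

The inequality in $(ii)$ is not new. It expresses the finiteness of the energy introduced by Forn\ae ss and Sibony \cite{FS}, and in our setting it follows from \cite[Theorem 2.2]{DNS3}. We include a short proof, built on arguments of Lamari \cite{La1,La2}, Buchdahl \cite{Bu} and Chiose--Toma \cite[Section 2.1]{CT}. Observation $(iii)$ is a quantitative form of the classical fact that contracting holonomy obstructs invariant transverse measures, see for example Brunella \cite{Br} and Rebelo \cite{Re}. The computation in $(i)$ is of Chern--Levine--Nirenberg type. We have not found in the literature the reduction $(i)$, the use of $(ii)$ as an almost-invariance property, or the mass bounds $(iii)$ and $(iv)$.

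\begin{remark}
There is a further reason to want an independent proof. We could not verify part (ii) of the Claim in Subsection 13.3 of the arXiv version of \cite{N1}. In the notation used there, it matches each point of $\mathfrak C_{r,N}$ in a certain corona with a point of $\mathfrak C_{0,N}$ having a comparable $z$-coordinate. However, the first curve crosses $\{z=0\}$ in that corona and the second does not.
\end{remark}

\subsection{Organization of the article}

Section \ref{S:background} fixes the notation and states the standard results that we use. Section \ref{S:cocycle} derives Theorem \ref{T:main} from Theorem \ref{T:log}. Sections \ref{S:reduction}, \ref{S:energy}, \ref{S:transcendental} and \ref{S:algebraic} carry out $(i)$, $(ii)$, $(iii)$ and $(iv)$ respectively. Observation $(iv)$ is not needed when there is no invariant curve, as for a generic foliation of degree at least $2$ on $\mathbb P^2$.

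\section{Background}\label{S:background}

\noindent{\bf Notation.} The unit disc is $\D$, and $B(q,r)$ is the disc with center $q$ and radius $r$ in a given coordinate. We put $\lof:=1+|\log|$ and $dd^c=\frac i\pi\partial\dbar$. The signs $\lesssim$, $\gtrsim$ and $\approx$ denote inequalities up to positive multiplicative constants. We fix a K\"ahler form $\omega_X$ on $X$. A Hermitian metric on a leaf is identified with its area form.

\subsection{The local model and the leafwise metrics}

The singular set $E$ is finite. Around each of its points there are coordinates $(z,w)$, defined on a neighborhood of $\overline\D{}^2$, in which $\Fc$ is generated by
$$
F=z\frac\partial{\partial z}+\lambda w\frac\partial{\partial w},\qquad\lambda\in\C\setminus\R.
$$
We take these closed bidiscs pairwise disjoint and call $\D^2$ a {\it singular box}. The roles of $z$ and $w$ can be exchanged. Put
$$
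u:=-\log|z|,\qquad v:=-\log|w|,\qquad\U_k:=\{u>k,\ v>k\},\qquad\U_k^*:=\U_k\setminus\{zw=0\}.
$$
The orbit of $x=(z,w)$ under $F$ is $\psi_x(\zeta):=(ze^\zeta,we^{\lambda\zeta})$. For $0<|z_0|<1$, following the flow from time $0$ to one of the times $\pm2\pi i$ gives a holonomy map
\begin{equation}\label{e:contraction}
f_0:\{z_0\}\times\D\to\{z_0\}\times\D,\qquad w\mapsto\Lambda w,\qquad0<|\Lambda|<1.
\end{equation}

By a {\it separatrix} we mean a whole leaf of $\Fc$ which contains a punctured axis of some singular box. There are finitely many separatrices. Such a leaf is {\it algebraic} if it lies in a compact analytic curve, and {\it transcendental} otherwise.

The foliation is {\it Brody hyperbolic} if the holomorphic maps from $\D$ to the leaves are uniformly Lipschitz from the Poincar\'e metric to $g_X$. Then each leaf $L_x$ has a universal covering $\phi_x:\D\to L_x$ with $\phi_x(0)=x$, and so has a Poincar\'e metric $g_P$.

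We also fix a smooth leafwise metric $g$ on $X\setminus E$ which equals $i\,d\zeta\wedge d\bar\zeta$ in the singular boxes. Finally, we fix a smooth function $\ell\ge1$ on $X\setminus E$ which equals $-\log\|(z,w)\|$ near each singular point. Thus $\ell\approx\lof\dist(\cdot,E)$ on $X\setminus E$, and $\ell\approx\min(u,v)$ on $\U_1$.

\subsection{Harmonic currents and transverse measures}

Let $(\xi,y)\in\D\times\D$ be the coordinates of a flow box in $X\setminus E$, with plaques $\{y=\text{const}\}$. In such a box a directed harmonic current has the form
\begin{equation}\label{e:local}
T=\int h_y\,[\D\times\{y\}]\,d\nu(y),
\end{equation}
where $\nu$ is a positive measure and the $h_y$ are positive harmonic functions. The extension of $T$ by zero across $E$ is a positive $dd^c$-closed current on $X$. For these standard facts see \cite[Section 2]{DNS1} and \cite[Proposition 4.4]{Ba}. We write $\sigma_T:=T\wedge\omega_X$, which is a finite measure.

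From now on $T$ is as in Theorem \ref{T:main}. An irreducible curve which is not invariant meets each plaque in a discrete set. So, by \eqref{e:local} and the hypothesis on $T$,
\begin{equation}\label{e:nomass}
\sigma_T(Z)=0\quad\text{for every proper analytic subset }Z\text{ of }X.
\end{equation}

Each holomorphic transversal $\Sigma$ carries a Radon measure $\nu_\Sigma$. If $\Sigma=\{\xi=s(y)\}$ locally, then $d\nu_\Sigma:=h_y(s(y))\,d\nu(y)$. This does not depend on the choices made in \eqref{e:local}. Harnack's inequality shows that, on compact subsets of the part of the box over which $\Sigma$ is a graph,
\begin{equation}\label{e:Harnack}
\sigma_T\approx\mathrm{Leb}(\xi)\otimes\nu_\Sigma(y).
\end{equation}

By the $\partial\dbar$-lemma and Poincar\'e duality, every real $dd^c$-closed $(1,1)$-current $S$ has a class $\{S\}\in H^{1,1}(X,\R)$. It is defined by $\{S\}\cdot\{\theta\}=\langle S,\theta\rangle$ for all smooth closed real $(1,1)$-forms $\theta$, and it depends continuously on $S$ in the weak topology.

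\subsection{Wiener measures and the holonomy cocycle}

The space $\Omega$ consists of the continuous leafwise paths $\omega:[0,\infty)\to X\setminus E$. The Wiener measure $W_x$ is the image under $\phi_x$ of the law $W$ of hyperbolic Brownian motion in $\D$ started at $0$, and $\bar\mu:=\int W_x\,d\mu(x)$. We refer to \cite{N0} for the measurable structure. For a path in $\D$ starting at $0$, let $R$ be its largest Poincar\'e distance from $0$ during the time interval $[0,1]$. We use the classical Gaussian bound (see \cite[Section 8]{Candel})
\begin{equation}\label{e:Gauss}
W\{R>s\}\le c\,e^{-s^2/c},\qquad s\ge1.
\end{equation}

The number $\Hc(\omega,t)$ is the norm of the derivative of the holonomy along $\omega|_{[0,t]}$. It is computed with $g_X$, between transversals orthogonal to the leaf at $\omega(0)$ and at $\omega(t)$.

\subsection{Tools from complex geometry}\label{SS:tools}

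We use four general results, none of which concerns foliations. A {\it Gauduchon form} on $X$ is a smooth positive definite $dd^c$-closed $(1,1)$-form. In (A) and (B), $\theta$ is a smooth real $(1,1)$-form, not necessarily closed.

\begin{itemize}
\item[(A)] (Lamari \cite[Lemme 3.3]{La1}.) If $\int_X G\wedge\theta\ge0$ for every Gauduchon form $G$, then $\theta+dd^c\psi\ge0$ for some real distribution $\psi$.

\item[(B)] (Demailly \cite{De}, see also \cite[Theorem 3.2]{DP}.) Suppose that $\theta+dd^c\psi\ge0$ and $\epsilon>0$. Then there are a proper analytic subset $Z$ and a smooth function $\varphi$ on $X\setminus Z$, tending to $-\infty$ along $Z$, such that $\theta+\epsilon\omega_X+dd^c\varphi\ge0$.

\item[(C)] (Hodge index theorem.) If $a\in H^{1,1}(X,\R)$ and $a^2>0$, then the intersection form is negative definite on $a^\perp\subset H^{1,1}(X,\R)$.

\item[(D)] Suppose that a holomorphic line bundle on $X$ has positive degree on every component of a compact curve $C$, that is, it is ample on $C$. Then it has a smooth Hermitian metric whose curvature is positive definite on a neighborhood of $C$ (see \cite[Proposition 3.3]{DP}).
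\end{itemize}

\section{Proof of Theorem \ref{T:main} modulo the integrability condition}\label{S:cocycle}

The next estimate is \cite[Proposition 3.3]{DNS2}. We include the proof, which is short.

\begin{lemma}\label{L:Poincare}
We have $g_P\approx\ell^{-2}g$ on $X\setminus E$.
\end{lemma}

\begin{proof}
On a compact subset of $X\setminus E$, the Schwarz lemma on plaques gives $g_P\lesssim g$, and Brody hyperbolicity gives $g\lesssim g_P$. So let $x\in\U_1\setminus\{0\}$, and assume by symmetry that $u\le v$ at $x$.

The map $\psi_x$ sends the disc of radius $u(x)/(1+|\lambda|)$ into $L_x$. The Schwarz lemma gives $g_P\lesssim u^{-2}g$ at $x$.

Conversely, Brody hyperbolicity provides $r>0$, independent of $x$, such that $\phi_x(r\D)\subset\U_0$. As $\{z=0\}$ is invariant, $z\circ\phi_x$ maps $r\D$ into $\D\setminus\{0\}$. The Schwarz lemma for the punctured disc gives $|(z\circ\phi_x)'(0)|\le2r^{-1}|z(x)|\,u(x)$. Since $d\zeta=dz/z$ on the leaf, this means that $g\lesssim u^2g_P$ at $x$.
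\end{proof}

\noindent{\bf End of the proof of Theorem \ref{T:main} modulo Theorem \ref{T:log}.}
If a holomorphic $1$-form $\varpi$ defines $\Fc$ locally, then the component of a vector $\mathbf n$ orthogonal to the leaf has length $|\varpi(\mathbf n)|/\|\varpi\|$. In a flow box we may take $\varpi=dy$, which is preserved by holonomy. The restrictions of $-d\log\|dy\|$ to the plaques therefore glue to a leafwise closed $1$-form $\vartheta$, and
$$
\log\Hc(\omega,t)=\int_{\omega|_{[0,t]}}\vartheta.
$$
In a singular box take $\varpi=z\,dw-\lambda w\,dz$. The flow at time $\zeta$ multiplies this form by $e^{(1+\lambda)\zeta}$, so
$$
\vartheta=\Re\big((1+\lambda)\,d\zeta\big)-d\log\|\varpi\|.
$$
Here $\|\varpi\|^2$ is a positive definite Hermitian form in $(z,w)$ with smooth coefficients. Hence $F\log\|\varpi\|$ is bounded near $0$, and so is $F\ell$. It follows that $\vartheta$ and the leafwise differential of $\ell$ are bounded for $g$ on $X\setminus E$. By Lemma \ref{L:Poincare}, there is $c>0$ such that along the leaves
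$$
|\vartheta|_{g_P}\le c\,\ell\qquad\text{and}\qquad|d\log\ell|_{g_P}\le c.
$$

Let $\omega$ start at $x$, let $R$ be the quantity in \eqref{e:Gauss} for its lift by $\phi_x$, and let $t\le1$. The path $\omega|_{[0,t]}$ is homotopic in its leaf, with fixed endpoints, to a geodesic of length at most $R$. At arc length $s$ on this geodesic we have $\ell\le\ell(x)e^{cs}$. Hence
$$
\Ic(\omega)\le\int_0^Rc\,\ell(x)e^{cs}\,ds\le\ell(x)e^{cR}.
$$
Therefore $\int\Ic\,d\bar\mu\le\int e^{cR}\,dW\cdot\int\ell\,d\mu$. The first factor is finite by \eqref{e:Gauss}, and the second by Theorem \ref{T:log}.\hfill$\square$

\section{Proof of the integrability condition: Reduction to the separatrices}\label{S:reduction}

\begin{definition}\label{D:tame}
Let $q$ be a point of a leaf $L$, and let $(\xi,y)$ be flow box coordinates centered at $q$. We say that $L$ is {\it tame} if the function $\log\lof|y|$, which is $+\infty$ on $\{y=0\}$, is $\sigma_T$-integrable near $q$.
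\end{definition}

Two choices of $y$ differ near $q$ by a nonvanishing factor, so the flow box is irrelevant. By \eqref{e:Harnack}, the condition holds at every point of a plaque or at none, so the point $q\in L$ is irrelevant too. Again by \eqref{e:Harnack}, it is equivalent to ask that $\log\lof|y|$ be $\nu_\Sigma$-integrable near $q$ for one transversal $\Sigma$ through $q$. Note that $T$ has no mass on a tame leaf.

\begin{theorem}\label{T:tame}
Every separatrix is tame.
\end{theorem}

This is proved in Sections \ref{S:transcendental} and \ref{S:algebraic}. The following lemma links it to Theorem \ref{T:log}, and contains all the analysis of $T$ that we need at the singular points.

\begin{lemma}\label{L:local}
In each singular box the following hold.
\begin{enumerate}
\item[1)] $\displaystyle\int_{\U_3^*}\frac{T\wedge g}{u+v}<\infty$.
\item[2)] If the separatrix containing the punctured axis $\{w=0\}$ is tame, then $\displaystyle\int_{\U_3^*}\frac{T\wedge g}u<\infty$.
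\end{enumerate}
\end{lemma}

\begin{proof}
For Parts 1) and 2) respectively, let $\Phi$ be the function
$$
\Phi_1(u,v):=-\frac{uv}{u+v},\qquad\Phi_2(u,v):=-u\log\Big(1+\frac vu\Big),\qquad u,v>0.
$$
Both are nonincreasing in each variable. Their Hessian matrices are
$$
\frac2{(u+v)^3}\begin{pmatrix}v^2&-uv\\-uv&u^2\end{pmatrix}\qquad\text{and}\qquad\frac1{u(u+v)^2}\begin{pmatrix}v^2&-uv\\-uv&u^2\end{pmatrix}.
$$
So both are convex, and the traces of their Hessians are at least $1/(u+v)$ and $1/(2u)$ respectively.

On a leaf in $\U_0^*$, the pair $(u,v)$ equals $-(\Re\zeta,\Re(\lambda\zeta))$ plus a constant. This real linear map of $\zeta$ is invertible because $\lambda\notin\R$. The trace of a positive semidefinite form changes by a bounded factor under a fixed linear isomorphism. Hence
$$
T\wedge dd^c\big(\Phi(u,v)\big)\approx(\Phi_{uu}+\Phi_{vv})\,T\wedge g\qquad\text{on }\U_0^*,
$$
and it suffices to prove that the left-hand side has finite mass on $\U_3^*$.

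For $0<\epsilon<e^{-4}$ put
$$
u_\epsilon:=-\tfrac12\log(|z|^2+\epsilon),\qquad v_\epsilon:=-\tfrac12\log(|w|^2+\epsilon),\qquad\varphi_\epsilon:=\Phi(u_\epsilon,v_\epsilon).
$$
On $\U_2$ we have $1\le u_\epsilon\le u$ and $1\le v_\epsilon\le v$, and $Fu_\epsilon$, $Fv_\epsilon$ are bounded uniformly in $\epsilon$. The function $\varphi_\epsilon$ is smooth on $\U_2$. It is plurisubharmonic, being a convex nondecreasing function of the plurisubharmonic functions $-u_\epsilon$ and $-v_\epsilon$.

Choose a smooth function $\rho\ge0$ with compact support in $\U_2$ and equal to $1$ on $\U_3$, and expand the identity $\langle T,dd^c(\rho\varphi_\epsilon)\rangle=0$. The terms containing derivatives of $\rho$ are supported in $\U_2\setminus\U_3$, where $g\approx\omega_X$ on the leaves. As $T$ is directed, only leafwise derivatives occur in them. We obtain, uniformly in $\epsilon$,
\begin{equation}\label{e:CLN}
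\int_{\U_3}T\wedge dd^c\varphi_\epsilon\lesssim\int_{\U_2\setminus\U_3}\big(|\Phi|+|\nabla\Phi|\big)(u_\epsilon,v_\epsilon)\,d\sigma_T.
\end{equation}
On $\U_2\setminus\U_3$ we have $\min(u_\epsilon,v_\epsilon)\le3$.

For $\Phi_1$ the last integrand is bounded, since $|\Phi_1|\le\min(u,v)$ and $|\nabla\Phi_1|\le2$. For $\Phi_2$ and $u,v\ge1$ we have
$$
|\Phi_2|\le\min\big(v,\,u\log(1+v)\big)\qquad\text{and}\qquad|\nabla\Phi_2|\le1+\log(1+v).
$$
So the integrand is $\lesssim\log(1+v)=\log\lof|w|$. This function is $\sigma_T$-integrable on $\U_2\setminus\U_3$ by tameness, because the closure of that set meets $\{w=0\}$ in a compact annulus of the separatrix.

In both cases the right-hand side of \eqref{e:CLN} stays bounded as $\epsilon\to0$. Since $dd^c\varphi_\epsilon\to dd^c(\Phi(u,v))$ pointwise on $\U_3^*$, Fatou's lemma concludes the proof.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{T:log} modulo Theorem \ref{T:tame}.}
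By Lemma \ref{L:Poincare}, we have $\ell\,T\wedge g_P\lesssim\ell^{-1}T\wedge g$. This measure is finite outside the boxes $\U_3$, and it has no mass on the axes by tameness. On $\U_3^*$ it is $\lesssim(u^{-1}+v^{-1})\,T\wedge g$. Apply Part 2) of Lemma \ref{L:local} to each of the two axes.\hfill$\square$

\section{Energy and almost-invariance of the transverse measures}\label{S:energy}

\begin{proposition}\label{P:energy}
For every smooth real $1$-form $\beta$ on $X$,
\begin{equation}\label{e:energy}
|\langle T,d\beta\rangle|^2\le\{T\}^2\,\|d\beta\|_{L^2(X,\omega_X)}^2.
\end{equation}
In particular, $\{T\}^2>0$ unless $T$ is closed.
\end{proposition}

\begin{proof}
{\bf Step 1:} {\it The inequality holds for a Gauduchon form $G$ in place of $T$.}

The form $\partial G$ is $d$-closed and $\partial$-exact. By the $\partial\dbar$-lemma, $\partial G=-\dbar\partial\gamma$ for some $(1,0)$-form $\gamma$. Put $\alpha:=\partial\gamma+\dbar\bar\gamma$. Then $G+\alpha$ is closed. It pairs with closed $(1,1)$-forms as $G$ does. By Stokes' theorem it pairs to zero with holomorphic $2$-forms and their conjugates. So its class is $\{G\}$.

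A real form of type $(2,0)+(0,2)$ is self-dual, and $G\wedge\alpha=0$. Hence
$$
\{G\}^2=\int_XG\wedge G+\int_X\alpha\wedge\alpha\ge\|\alpha\|_{L^2}^2.
$$
Stokes' theorem also gives $\int G\wedge d\beta=-\int\alpha\wedge d\beta$. Now apply the Cauchy--Schwarz inequality.

\smallskip
\noindent{\bf Step 2:} {\it The current $T$ lies in the weak closure of the cone of Gauduchon forms.}

Let $\theta$ be a smooth real $(1,1)$-form with $\int G\wedge\theta\ge0$ for all Gauduchon forms $G$. By the Hahn--Banach theorem, it suffices to show that $\langle T,\theta\rangle\ge0$. Given $\epsilon>0$, let $\varphi$ and $Z$ be provided by (A) and (B) of Subsection \ref{SS:tools}. Let $\kappa$ be a smooth convex function on $\R$ with $\kappa'=0$ on $(-\infty,0]$ and $\kappa'=1$ on $[1,\infty)$. For every $M$, the function $\kappa(\varphi+M)$ is smooth on $X$ and
$$
dd^c\kappa(\varphi+M)\ge-\kappa'(\varphi+M)\,(\theta+\epsilon\omega_X).
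$$
Pairing with $T$ gives $\int\kappa'(\varphi+M)\,T\wedge(\theta+\epsilon\omega_X)\ge0$. Let $M\to\infty$, using \eqref{e:nomass}, and then let $\epsilon\to0$. This proves Step 2.

\smallskip
Both sides of \eqref{e:energy} are weakly continuous functions of the current, so the proposition follows.
\end{proof}

For a function $\chi$ on a transversal, let $\|d\chi\|_2$ denote its Dirichlet norm, which is conformally invariant. Let $f:V\to\Sigma'$ be an injective holonomy map, defined on an open subset $V$ of a transversal $\Sigma$. The {\it defect} of $f$ is the least $\delta\in[0,\infty]$ such that
\begin{equation}\label{e:defect}
\Big|\int\chi\circ f^{-1}\,d\nu_{\Sigma'}-\int\chi\,d\nu_\Sigma\Big|\le\delta\,\|d\chi\|_2
\end{equation}
for all smooth real functions $\chi$ with compact support in $V$. Restricting $f$ does not increase its defect. By conformal invariance, the defect of a composition is at most the sum of the defects.

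\begin{lemma}\label{L:defect}
Every holonomy germ has a representative with finite defect. If $T$ is closed, it has a representative with defect $0$.
\end{lemma}

\begin{proof}
By subadditivity, we may assume that $\Sigma=\{\xi=s_0(y)\}$ and $\Sigma'=\{\xi=s_1(y)\}$ lie in one flow box, and that $f$ is the identity in the coordinate $y$. Let $y$ range over a small disc $V$, with $s_0$ and $s_1$ defined near $\overline V$.

Let $b$ be a smooth rotation-invariant real $2$-form on $\C$, with integral $1$ and with support in a sufficiently small disc around $0$. On the plaque $\D\times\{y\}$, let $b_t$ be the translate of $b$ centered at $(1-t)s_0(y)+ts_1(y)$. View $s_1(y)-s_0(y)$ as a constant real vector field on this plaque, and put
$$
\beta:=-\int_0^1\iota_{s_1-s_0}b_t\,dt.
$$
We regard $\beta$ as a smooth $1$-form on $\D\times\overline V$ involving only $d\xi$ and $d\bar\xi$. It has compact support in $\xi$, and Cartan's formula gives $d\beta=b_1-b_0$ on each plaque.

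The form $\chi(y)\beta$ extends by zero to $X$. By \eqref{e:local} and the mean value property of $h_y$,
$$
\langle T,d(\chi\beta)\rangle=\int\chi(y)\big(h_y(s_1(y))-h_y(s_0(y))\big)\,d\nu(y)=\int\chi\,d\nu_{\Sigma'}-\int\chi\,d\nu_\Sigma.
$$
The left-hand side vanishes if $T$ is closed. In general, Proposition \ref{P:energy} bounds it by a constant times $\|d\chi\|_2+\|\chi\|_{L^2(V)}$. This is $\lesssim\|d\chi\|_2$ by the Poincar\'e inequality on $V$.
\end{proof}

\section{Mass of $T$ near a transcendental separatrix}\label{S:transcendental}

The goal of this section is the first half of Theorem \ref{T:tame}.

\begin{proposition}\label{P:transcendental}
Every transcendental separatrix $L$ is tame.
\end{proposition}

In the next lemma, $\Sigma$ is the abstract disjoint union of finitely many transverse discs. Each disc has its own coordinate and its own transverse measure.

\begin{lemma}\label{L:copies}
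Let $L$ be a transcendental separatrix. There are such a $\Sigma$ with $\nu_\Sigma(\Sigma)<\infty$, a point $q\in L\cap\Sigma$ and a constant $c>1$ with the following property. For every $n\ge1$ there are injective holonomy maps
$$
f_1,\ldots,f_n:B(q,c^{-n})\to\Sigma
$$
with pairwise disjoint images and with defects at most $cn$.
\end{lemma}

\begin{proof}
{\bf Case 1:} {\it $L$ contains a point $(z_0,w_0)$ of some singular box with $z_0w_0\ne0$.}

Let $\Sigma:=\{z_0\}\times r\D$, with $r$ so small that the contraction $f_0$ of \eqref{e:contraction} has finite defect on $\Sigma$. Some iterate $q$ of $(z_0,w_0)$ lies in $L\cap\Sigma$. Since $q$ is not the fixed point, a small disc around $q$ has pairwise disjoint images under all the iterates of $f_0$. Take for $f_j$ the $j$-th iterate.

\smallskip
\noindent{\bf Case 2:} {\it $L$ meets every singular box only along the axes.}

The leaf $L$ contains a punctured axis, say $\{w=0\}$, and it meets the corresponding disc $\{z_0\}\times\D$ only at its center. Transporting this by holonomy, we see that
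\begin{equation}\label{e:isolated}
\text{on any transversal, the points of $L$ are isolated from one another.}
\end{equation}

Let $K$ be the complement in $X$ of the boxes $\U_1$. The set $L\cap K$ is obtained from $L$ by removing the inner parts of finitely many punctured discs. So it is path connected in $L$. Choose finitely many flow boxes $\D\times\D$, each extending to a neighborhood of its closure, such that the half-size boxes $\frac12\D\times\frac12\D$ cover $K$. Let $\Sigma$ be the disjoint union of their transversals $\{0\}\times\D$.

We define a graph. Its vertices are those plaques $\frac12\overline\D\times\{y\}$, $|y|\le\frac12$, of the closed half-size boxes which meet $L\cap K$. Two vertices are adjacent if the plaques intersect. We identify each vertex with its center $(0,y)\in L\cap\Sigma$. The graph is connected because $L\cap K$ is. It is also infinite. Otherwise, filling in the punctures of $L$ would give a compact Riemann surface mapped holomorphically to $X$, and $L$ would be algebraic.

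The intersection of two closed half-size boxes is compact. So finitely many local changes of transverse coordinate account for all adjacencies. By Lemma \ref{L:defect}, there are therefore $r>0$ and $A>1$ with the following property. For any adjacent vertices $a$ and $a'$, there is a holonomy map $B(a,r)\to\Sigma$ which sends $a$ to $a'$, is $A$-bi-Lipschitz, and has defect at most $A$. Fix a vertex $q$. By \eqref{e:isolated} we may shrink $r$ so that $L\cap B(q,r)=\{q\}$.

Since the graph is connected and infinite, it has $n$ distinct vertices $q_1,\ldots,q_n$ within distance $n$ of $q$. Composing the above maps, we obtain holonomy maps
$$
f_j:B(q,rA^{-n})\to\Sigma,\qquad f_j(q)=q_j,
$$
which are $A^n$-bi-Lipschitz and have defect at most $An$. Holonomy preserves leaves, so $q_j$ is the only point of $L$ in the image of $f_j$. By Koebe's theorem this image contains $B(q_j,rA^{-2n}/4)$. The discs $B(q_j,rA^{-2n}/8)$ are thus pairwise disjoint, and they contain the sets $f_j\big(B(q,rA^{-3n}/8)\big)$. It remains to take $c$ large enough.
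\end{proof}

\noindent{\bf End of the proof of Proposition \ref{P:transcendental}.}
Apply Lemma \ref{L:copies}, and center the coordinate $y$ at $q$. Fix a smooth function $\kappa:\R\to[0,1]$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Put
$$
\chi_n(y):=\kappa\Big(\frac{-\log|y|}{n^4\log c}\Big).
$$
This function is smooth, has compact support in $B(q,c^{-n})$, and equals $1$ on $B(q,c^{-3n^4})$. In polar coordinates one finds $\|d\chi_n\|_2\lesssim n^{-2}$.

Now sum \eqref{e:defect} over $f_1,\ldots,f_n$. The functions $\chi_n\circ f_j^{-1}$ have disjoint supports, so
$$
n\int\chi_n\,d\nu_\Sigma\le\nu_\Sigma(\Sigma)+cn^2\|d\chi_n\|_2\lesssim1.
$$
Hence $\nu_\Sigma\big(B(q,c^{-3n^4})\big)\lesssim1/n$ for all $n$, that is,
$$
\nu_\Sigma(B(q,s))\lesssim|\log s|^{-1/4}\qquad\text{as }s\to0.
$$
For large $t$, the set $\{\log\lof|y|>t\}$ therefore has $\nu_\Sigma$-measure $\lesssim e^{-t/4}$. So $L$ is tame.\hfill$\square$

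\section{Mass of $T$ near the algebraic separatrices: Completion of the proof}\label{S:algebraic}

Let $C_1,\ldots,C_k$ be the irreducible compact curves which contain a separatrix, and let $C$ be their union. We may assume that $k\ge1$. The curve $C$ is invariant, so near each point of $C\setminus E$ it is a plaque. In a singular box it is a union of axes, possibly empty. Indeed, by \eqref{e:contraction}, a point of $C$ off the axes would produce a non-discrete intersection of $C$ with a transversal.

Consider a divisor $D=\sum a_jC_j$ whose coefficients are all positive integers, and any smooth Hermitian metric on $\mathcal O(D)$. Let $\theta$ be its Chern form and $s_D$ the canonical section. Multiply the metric by a constant so that
$$
\tau:=-\log\|s_D\|\ge1.
$$
The Lelong--Poincar\'e formula gives $dd^c\tau=\theta$ on $X\setminus C$.

\begin{lemma}\label{L:divisor}
We have $\{T\}\cdot D=0$ and
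$$
\sup_{M>0}\Big|\int_X\min(\log\tau,M)\,T\wedge\theta\Big|<\infty.
$$
\end{lemma}

\begin{proof}
We first show that
$$
I:=\int_{X\setminus C}\frac{T\wedge d\tau\wedge d^c\tau}\tau<\infty.
$$
Near a point of $C_j\setminus E$, the function $\tau+a_j\log|y|$ is smooth. In a singular box, $\tau-au-bv$ is smooth, where $a,b\ge0$ are the multiplicities of $D$ along $\{z=0\}$ and $\{w=0\}$. So the leafwise differential of $\tau$ is bounded for $g$, and $I\lesssim\int\tau^{-1}T\wedge g$. In particular, only the boxes $\U_3$ need attention. There $T$ has no mass on the axes, by \eqref{e:nomass} and Proposition \ref{P:transcendental}. Up to symmetry, there are three cases.
\begin{itemize}
\item If $a=b=0$, then $\tau$ is smooth in the box, so its contribution to $I$ is finite.
\item If $a,b>0$, then $\tau\gtrsim u+v$ on $\U_3$, and Part 1) of Lemma \ref{L:local} applies.
\item If $a>0$ and $b=0$, then $\tau\gtrsim u$ on $\U_3$. The separatrix of $\{w=0\}$ is transcendental, hence tame by Proposition \ref{P:transcendental}. So Part 2) of Lemma \ref{L:local} applies.
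\end{itemize}
Thus $I<\infty$.

Let $\kappa$ be a smooth function on $\R$ which vanishes near $+\infty$ and satisfies $|\kappa'|\le1$. Let $\Phi$ be a primitive of $s\mapsto\kappa(\log s)$. Then $\Phi(\tau)$ is constant near $C$, hence smooth on $X$, and
$$
dd^c\Phi(\tau)=\kappa(\log\tau)\,\theta+\kappa'(\log\tau)\,\frac{d\tau\wedge d^c\tau}\tau.
$$
Pairing with $T$ gives $|\int\kappa(\log\tau)\,T\wedge\theta|\le I$. By uniform approximation, this remains true for $\kappa(s)=M-\min(s,M)$. Hence
$$
\Big|M\,\{T\}\cdot D-\int_X\min(\log\tau,M)\,T\wedge\theta\Big|\le I.
$$
Divide by $M$ and let $M\to\infty$. By \eqref{e:nomass}, $\tau$ is finite $\sigma_T$-almost everywhere, so dominated convergence gives $\{T\}\cdot D=0$. The same inequality now gives the second assertion.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{T:tame}.}
By Proposition \ref{P:transcendental}, only the algebraic separatrices remain.

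\smallskip
\noindent{\bf Case 1:} {\it $T$ is closed.}

Consider an algebraic separatrix containing, say, the punctured axis $\{w=0\}$. Let $\Sigma:=\{z_0\}\times\D$. By Lemma \ref{L:defect}, the contraction \eqref{e:contraction} preserves $\nu_\Sigma$ near $w=0$. For small $r$ we get
$$
\nu_\Sigma(B(0,r))=\lim_{n\to\infty}\nu_\Sigma(B(0,|\Lambda|^nr))=\nu_\Sigma(\{0\})=0,
$$
where the last equality follows from \eqref{e:nomass} and \eqref{e:Harnack}. So the separatrix is tame.

\smallskip
\noindent{\bf Case 2:} {\it $T$ is not closed.}

Then $\{T\}^2>0$ by Proposition \ref{P:energy}. Lemma \ref{L:divisor} holds for all choices of positive integers $a_j$, so $\{T\}\cdot C_j=0$ for every $j$. A nonzero effective divisor has a nonzero class, and $C_i\cdot C_j\ge0$ for $i\ne j$. So the Hodge index theorem (C) gives, for every nonzero $(x_j)\in\R^k$,
$$
\Big(\sum x_jC_j\Big)^2\le\Big(\sum|x_j|C_j\Big)^2<0.
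$$
The matrix $(C_i\cdot C_j)$ is thus negative definite. In particular, there is a rational combination $D$ of the $C_j$ with $D\cdot C_j=-1$ for all $j$.

We check that its coefficients are positive. Write $D=D_+-D_-$, with $D_+$ and $D_-$ effective and without common component. Then $0\ge D\cdot D_-\ge-D_-^2$, which forces $D_-=0$. If the coefficient of some $C_j$ were zero, we would have $D\cdot C_j\ge0$, which is false. After multiplication by an integer, $D$ has positive integer coefficients and $D\cdot C_j<0$ for all $j$.

Apply (D) to $\mathcal O(-D)$. It gives a metric on $\mathcal O(D)$ such that $\theta\le-\epsilon\omega_X$ on an open neighborhood $N$ of $C$, for some $\epsilon>0$. Since $\tau$ is bounded outside $N$, Lemma \ref{L:divisor} shows that
$$
\epsilon\int_N\min(\log\tau,M)\,d\sigma_T\le-\int_N\min(\log\tau,M)\,T\wedge\theta
$$
is bounded independently of $M$. By monotone convergence, $\log\tau$ is $\sigma_T$-integrable. Near a point of $C\setminus E$ we have $\tau\approx\lof|y|$. So every algebraic separatrix is tame.

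This proves Theorem \ref{T:tame}, and with it Theorems \ref{T:log} and \ref{T:main}.\hfill$\square$

\end{document}
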